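\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}

\begin{document}

\title{Critical Velocity of Nonlinear Klein-Gordon Kinks\\ at a Strong Point Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The collision of a $\phi^6$ kink with a delta function barrier of strength $\ep$ is studied in the full field equation, without a collective-coordinate ansatz. For every $\ep>0$, sufficiently fast kinks are shown to be transmitted. For large $\ep$ the critical Lorentz factor is $c\,\ep+O(1/\ep)$. The topological charge is permanently reflected below this threshold and permanently transmitted above it, apart from a window of width at most $e^{-c_0\ep^2}$. The constant $c$ is fixed by a first-order differential equation. It is more than twice the value suggested by energy conservation, and it depends on the side from which the kink arrives. The proof also covers the $\phi^4$ and sine-Gordon models, and gives $c=1/2$ for the latter.
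\end{abstract}

\section{Introduction}

A kink keeps its energy in a small region, and no disturbance of finite energy can remove its topological charge. It is natural to regard it as a particle and to ask how fast it must move to get past an impurity of the medium. The question goes back at least to work on microshorts in Josephson lines \cite{MS}. It is usually answered by inserting a rigid profile in the Lagrangian and keeping the position as the only variable.

Saadatmand and Javidan \cite{SJ} applied this method to the nonlinear Klein-Gordon (NKG) equation
\begin{equation}\label{nkg}
\phi_{tt}-\phi_{xx}+\bigl(1+\ep\delta(x)\bigr)\Bigl(\phi-2\phi^3+\frac34\phi^5\Bigr)=0 ,
\end{equation}
whose free kink is $(1+\tanh x)^{1/2}$. They obtained the critical velocity $v_c=\sqrt{\ep/2}$. The derivation assumes a slow kink and a weak barrier, and the formula reaches the speed of light at $\ep=2$.

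Related work has added further coordinates and compared them with simulations \cite{KFV,GH,Liz,GDK}. A critical velocity has been established rigorously for a finite-dimensional model of a weak sine-Gordon well \cite{GGS}. For the sine-Gordon field equation with a point impurity of any strength, Moroni and Plaza \cite{MP} recently proved global well-posedness and classified the static solutions and their stability. They did not treat collisions. We know of no published derivation of the critical velocity at a strong barrier.

Here we derive it from (\ref{nkg}) itself. With $\gamma=(1-v^2)^{-1/2}$, the result for large $\ep$ is
\begin{equation}\label{main}
\gamma_c=c\,\ep+O(\ep^{-1}),\qquad\text{that is,}\qquad v_c=1-\frac{1}{2c^2\ep^2}+O(\ep^{-4}).
\end{equation}
The constant is $c_R$ for a kink arriving from the right and $c_L$ for one arriving from the left, and
\begin{equation}\label{consts}
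0.606<c_R<0.609<c_L<0.611 .
\end{equation}
The energy balance would give $c=8/27\approx0.296$ for both directions. The collision sends a finite fraction of the energy each way, so the outgoing field is not a small perturbation of a kink. The main task is to show that these large waves never come back to change the outcome.

Several ideas are borrowed. The limit of a strong barrier and a fast kink is a nonlinear Lamb system, whose reduction to an ordinary differential equation is known \cite{Ko,KM}. For the sine-Gordon potential it corresponds to the integrable massless boundary model of \cite{FSW}. The threshold of the reduced equation is an instance of rate-induced tipping \cite{APW}. The parameter $1/(\gamma v)$ was used for kink collisions in \cite{ALY}, and an impurity with strength proportional to the speed was treated for Schr\"odinger solitons in \cite{HMZ}. Our estimates for large times are of Morawetz type \cite{Mo}, and one of them uses the weighted virial technique of \cite{KMM}.

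The field model and its limiting model are presented in section 2. In section 3 both are analysed through the value of the field at the barrier. They are compared in section 4, which contains the main theorem. In section 5 we bound the constants and set them against the collective-coordinate predictions. Section 6 contains conclusions and open points.

\section{Two Models for the Kink-Barrier System}

\textbf{Field model}. We treat both directions of incidence at once by considering
\begin{equation}\label{pde}
u_{tt}-u_{xx}+\bigl(1+\ep\delta(x)\bigr)F'(u)=0,\qquad \ep>0,
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(F1)] $F\ge0$ is a polynomial of degree at most six or a smooth periodic function. Moreover $F(0)=F(1)=0$, $F''(0)=\alpha^2$ and $F''(1)=\beta^2$ with $\alpha,\beta>0$.
\item[(F2)] There are $m_-<0<m<1$ and $m_+\ge2-m$ such that $F'>0$ on $(0,m)\cup(1,m_+)$ and $F'<0$ on $(m_-,0)\cup(m,1)$. Moreover $F''(m)<0$ and $F(m_\pm)\ge F(m)$.
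\end{itemize}
Put $W=\sqrt{2F}$ and fix a kink $H$ with $H'=W(H)$, $H(-\infty)=0$, $H(\infty)=1$. Its mass is $M=\int H'^2$. We have $H,H'\le Ce^{\alpha x}$ and $1-H,H'\le Ce^{-\beta x}$. The kink will always be sent from the right, as
\[
k(t,x)=H\bigl(\gamma(x+vt)\bigr),\qquad 0<v<1 .
\]
An NKG kink arriving from the right is described by $u=\phi/\sqrt2$, and one arriving from the left by $u(t,x)=1-\phi(t,-x)/\sqrt2$. The two potentials are
\begin{equation}\label{FRL}
F_R(u)=\tfrac12u^2(1-u^2)^2,\qquad F_L(u)=F_R(1-u).
\end{equation}
Both satisfy (F1) and (F2), with $m=1/\sqrt3$ and $m=1-1/\sqrt3$ respectively. In both cases $M=1/4$ and $F(m)=2/27$. The $\phi^4$ and sine-Gordon potentials are admissible too.

The variable that replaces the position of the kink is
\[
y(t)=u(t,0).
\]
A solution is a function with $(u-H,u_t)$ continuous in $H^1\times L^2$ that satisfies Duhamel's formula. In this formula the barrier contributes $-\frac\ep2\int_{t_0}^{t-|x|}F'(y)\,d\tau$ for $|x|<t-t_0$. On a time interval of length $T\le1$, the $H^1\times L^2$ norm of this term is at most $C\ep T^{1/2}\sup|F'(y)|$. The usual contraction therefore gives local existence and uniqueness (compare \cite{MP}). The energy
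\[
E=\int\Bigl(\tfrac12u_t^2+\tfrac12u_x^2+F(u)\Bigr)dx+\ep F(y)
\]
is conserved, by (\ref{flux}) and (\ref{jump}) below, so solutions are global. We write $E_\pm$ for the parts of the integral over $\pm x>0$. Since $\int W(u)|u_x|\,dx\le E$, the field is bounded for all times, and (F1) gives
\begin{equation}\label{Lip}
|F''(z)|\le C(1+E)\qquad\text{for } |z|\le\|u\|_\infty+2 .
\end{equation}

An \emph{incoming kink} is a solution with
\[
\|(u-k,u_t-k_t)(t)\|_{H^1\times L^2}=O(e^{\alpha\gamma vt})\qquad(t\to-\infty).
\]
This is the size of the tail of $k$ at the barrier. Its energy is $\gamma M$. We call it \emph{reflected} if
\begin{equation}\label{conv}
\lim_{t\to\infty}\|(u-j,u_t)(t)\|_{H^1(-L,L)\times L^2(-L,L)}=0\qquad\text{for every }L
\end{equation}
holds with $j=0$, and \emph{transmitted} if it holds with $j=1$. In the first case the topological charge goes to $+\infty$, and in the second to $-\infty$. In both cases no energy remains near the barrier.

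\medskip
\textbf{Limiting model}. Introduce
\begin{equation}\label{scale}
P=\gamma v,\qquad s=Pt,\qquad \xi=Px,\qquad \ka=\frac{\ep}{2P},\qquad \mu=\frac1{P^2}=\frac{4\ka^2}{\ep^2}.
\end{equation}
Then $1/v=\sqrt{1+\mu}$, and the problem becomes
\begin{equation}\label{spde}
u_{ss}-u_{\xi\xi}+\mu F'(u)+2\ka\,\delta(\xi)F'(u)=0,\qquad k=H\bigl(s+\sqrt{1+\mu}\,\xi\bigr).
\end{equation}
We use a dot for $d/dt$ and a prime for $d/ds$. When $\ep\to\infty$ at fixed $\ka$, we have $\mu\to0$. For $\mu=0$ the field
\[
u=H(s+\xi)+(y-H)(s-|\xi|)
\]
solves (\ref{spde}) provided that
\begin{equation}\label{ode}
y'=H'(s)-\ka F'(y),\qquad y(-\infty)=0 .
\end{equation}
For $\ka>0$ this problem has exactly one solution $y_\ka$, and $y_\ka(s)$ is continuous in $\ka$. Indeed $(H,y_\ka)$ traces the unstable manifold of the saddle $(0,0)$ of the system $f'=W(f)$, $y'=W(f)-\ka F'(y)$, with $W$ continued smoothly to $f<0$.

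\section{The Barrier Coordinate for the two Models}

\textbf{Field model}. For $x\ne0$ the functions $q_\pm=u_t\pm u_x$ satisfy $(\partial_t\mp\partial_x)q_\pm=-F'(u)$. They are therefore absolutely continuous along almost every characteristic, and they have traces in $L^2_{loc}$ on both sides of $x=0$. This justifies the calculations below at finite energy. We have
\begin{equation}\label{flux}
\partial_t\bigl(\tfrac12q_\pm^2+F\bigr)=\pm\partial_x\bigl(\tfrac12q_\pm^2-F\bigr).
\end{equation}
The signals arriving at the barrier are $a=q_-(t,0-)$ and $b=q_+(t,0+)$. The jump condition $u_x(0+)-u_x(0-)=\ep F'(y)$ reads
\begin{equation}\label{jump}
a+b=2\dot y+\ep F'(y).
\end{equation}
Define
\[
R=\int_{x<0}\bigl(\tfrac12q_-^2+F\bigr)dx+\int_{x>0}\bigl(\tfrac12q_+^2+F\bigr)dx,\qquad Q=R+\ep F(y).
\]
Clearly $0\le Q\le2E$. The outgoing derivatives do not appear in $Q$, so $Q$ can be small in the presence of energetic outgoing waves. From (\ref{flux}) and (\ref{jump}),
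\begin{align}
\dot R&=-\tfrac12(a^2+b^2)+2F(y),\label{Rdot}\\
\dot Q&=-\dot y^2-\tfrac14(a-b)^2-\tfrac14\ep^2F'(y)^2+2F(y).\label{Qdot}
\end{align}
We first note that decay at the barrier implies decay near it.

\begin{lemma}\label{local}
Let $j\in\{0,1\}$. If $y-j$, $\dot y$ and $u_x(\cdot,0+)$ belong to $L^2(t_1,\infty)$, then (\ref{conv}) holds.
\end{lemma}

\begin{proof}
By the jump condition $u_x(\cdot,0-)\in L^2(t_1,\infty)$ too, so it suffices to treat $0<x<L$. D'Alembert's formula, with $x$ as the evolution variable, gives
\begin{align*}
u(t,x)={}&\frac{y(t+x)+y(t-x)}2+\frac12\int_{t-x}^{t+x}u_x(\tau,0+)\,d\tau\\
&+\frac12\int_0^x\!\!\int_{|\tau-t|<x-x_1}F'(u(\tau,x_1))\,d\tau\,dx_1 .
\end{align*}
As $u$ is bounded, $|F'(u)|\le C|u-j|$. Thus $n_T(x)=\sup_{t\ge T+x}|u(t,x)-j|$ satisfies $n_T(x)\le o(1)+CL\int_0^xn_T$ as $T\to\infty$. By Gronwall's inequality $u\to j$ uniformly on $[0,L]$. Consequently $q_\pm(t,x)=q_\pm(t\pm x,0+)+o(1)$, and this tends to zero in $L^2(0,L)$.
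\end{proof}

For $0<h<F(m)$ let $J_j(h)$ be the component of $\{F\le h\}$ containing the vacuum $j$. The next criterion places no restriction on the total energy.

\begin{lemma}\label{trap}
For each $h\in(0,F(m))$ there is $\ep(h)$ with the following property. If $\ep\ge\ep(h)$, $y(t_1)\in J_j(h)$ and $Q(t_1)<\ep h$, then (\ref{conv}) holds, and for $t\ge t_1$
\begin{equation}\label{diss}
-\dot Q\ge\dot y^2+\tfrac14(a-b)^2+\tfrac18\ep^2F'(y)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By (F2), $J_j(h)$ is a compact interval in which $j$ is the only critical point of $F$. Hence $F(y)+(y-j)^2\le C_hF'(y)^2$ there. If $\ep^2\ge16C_h$, then (\ref{Qdot}) gives (\ref{diss}) as long as $y\in J_j(h)$. To leave this interval $y$ must reach the level $F=h$. That requires $Q\ge\ep h$, which is impossible while $Q$ decreases. So (\ref{diss}) holds for all $t\ge t_1$ and its right side is integrable. Since $2u_x(0+)=\ep F'(y)+b-a$, Lemma \ref{local} applies.
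\end{proof}

For a weak barrier the last term of (\ref{Qdot}) cannot be absorbed. There is a substitute if the field is small on one side. Put $z=u-1$ and $X^2=\|z\|^2_{H^1(0,\infty)}+\|z_t\|^2_{L^2(0,\infty)}$. Let $R_-$ be the part of $R$ over $x<0$.

\begin{lemma}\label{oneside}
Fix any $\ep>0$. If $X^2+R_-$ is sufficiently small at some time, then (\ref{conv}) holds with $j=1$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\ep$. Let $\Omega=\ep\beta^2$ and $\ell=2/\Omega$. Put $\sigma=3\Omega/4$ on $(0,\ell)$ and $\sigma=\Omega/4$ on $(\ell,\infty)$. For $0<\eta\le1/4$ define
\[
\zeta(x)=\exp\Bigl(-\int_0^x\sigma\Bigr),\qquad \chi(x)=-1+\eta+2\Omega\int_0^x\zeta^2,
\]
\[
Q_1=R_-+\ep F(y)+\int_0^\infty\Bigl(\frac{1+\chi}4q_+^2+\frac{1-\chi}4q_-^2+F(u)+\Omega\zeta^2zz_t\Bigr)dx .
\]
Write $z_0=y-1$ and $n=u_x(t,0+)$.

We first bound $Q_1$ from below. We have $2\Omega\int_0^\infty\zeta^2=\frac43+\frac83e^{-3}<\frac32$. Since $\sigma$ is nonincreasing, $\int_x^\infty\zeta^2\ge\zeta(x)^2/(2\sigma(x))$. Hence $1-\chi\ge\frac14+\Omega\zeta^2/\sigma$. Using $z_t=q_-+z_x$ and integrating by parts,
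\[
\int_0^\infty\Omega\zeta^2zz_t=-\frac\Omega2z_0^2+\int_0^\infty\Omega\zeta^2(zq_-+\sigma z^2)\ge-\frac\Omega2z_0^2-\int_0^\infty\frac{\Omega\zeta^2}{4\sigma}q_-^2 .
\]
Also $\ep F(y)=\frac\Omega2z_0^2+O(|z_0|^3)$. Therefore, for small $X$,
\begin{equation}\label{coer}
c_\eta X^2\le Q_1-R_-\le CX^2,\qquad c_\eta>0 .
\end{equation}

Next let $\Pi=\frac12(u_t^2+u_x^2)-F$, so that $\partial_t(u_tu_x)=\partial_x\Pi$ for $x\ne0$. If $\chi$ is extended by $-1$ to $x<0$, then $Q_1=E+\int\chi u_tu_x+\frac12\int_0^\infty\chi_xzz_t$. Differentiation gives
\begin{align*}
-\dot Q_1={}&\Pi(0-)-(1-\eta)\Pi(0+)+\Omega z_0n\\
&+2\Omega\int_0^\infty\zeta^2\bigl(z_x^2-\sigma zz_x+\tfrac12zF'(u)-F(u)\bigr)dx .
\end{align*}
The jump condition gives $\Pi(0-)-\Pi(0+)=-\ep F'(y)n+\frac12\ep^2F'(y)^2$, so the terms in $z_0n$ cancel. With $Y=\zeta z$ we have $\zeta^2(z_x^2-\sigma zz_x)=Y_x^2+\sigma YY_x$, and $\int_0^\infty\sigma YY_x=\frac\Omega4Y(\ell)^2-\frac{3\Omega}8z_0^2$. Thus
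\begin{align*}
-\dot Q_1={}&2\Omega\Bigl[\int_0^\infty Y_x^2+\frac\Omega4Y(\ell)^2-\frac\Omega8z_0^2\Bigr]+\frac\eta2(\dot y^2+n^2)-\eta F(y)\\
&+O\Bigl(|z_0|^3+|n|z_0^2+\int_0^\infty\zeta^2|z|^3\Bigr).
\end{align*}
Applying the Cauchy-Schwarz inequality to $z_0=Y(\ell)-\int_0^\ell Y_x$ gives
\[
z_0^2\le\frac6\Omega\Bigl(\int_0^\infty Y_x^2+\frac\Omega4Y(\ell)^2\Bigr).
\]
So the square bracket is at least a positive multiple of $\|Y_x\|_2^2+z_0^2$. The cubic integral is comparable to $\mathcal I=\int_0^\infty e^{\Omega x/4}|Y|^3$. As in \cite{KMM}, an integration by parts yields
\[
\mathcal I\le\frac{12}\Omega\int_0^\infty e^{\Omega x/4}Y^2|Y_x|\le C(X\mathcal I)^{1/2}\|Y_x\|_2 ,
\]
so $\mathcal I\le CX\|Y_x\|_2^2$.

Fix $\eta$ small. For small $X$ we obtain $\dot y^2+n^2+z_0^2\le-C\dot Q_1$. By (\ref{coer}) and continuity, $X$ stays small at all later times. Integrating the last inequality and using Lemma \ref{local} completes the proof.
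\end{proof}

\textbf{Limiting model}. Equation (\ref{ode}) describes an overdamped particle which is pushed towards the maximum of $F$. It has a single threshold, and trial solutions give bounds for it.

\begin{lemma}\label{thr}
There is $\ka_*>0$ such that $y_\ka(\infty)=1$ for $\ka<\ka_*$ and $y_\ka(\infty)=0$ for $\ka>\ka_*$. The solution $y_*=y_{\ka_*}$ stays in $(0,m)$ and tends to $m$.

Suppose further that $z(s)\in(0,m)$, $z(-\infty)=0$, $z(\infty)=m$ and $z'=H'-K(s)F'(z)$, with $K$ bounded and continuous. Then $\inf K\le\ka_*\le\sup K$.
\end{lemma}

\begin{proof}
Since $H'>0$, we have $y_\ka>0$. Until it reaches $m$, we also have $y_\ka<H$. Suppose that it first reaches $m$ at $s_1$. Then $H(s_1)>m$, and $y_\ka>m$ afterwards. On $[1,m_+]$ we have $y'\le H'$, so $y_\ka\le2-H(s_1)<m_+$.

Thus $y_\ka$ is bounded. As $H'\to0$, each noncritical value of $y$ is eventually crossed in one direction only. So $y_\ka$ converges, and its limit is $0$, $m$ or $1$. Because $y'>0$ on $[m,1]$, the limit is $1$ exactly when $y_\ka$ reaches $m$.

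The set of $\ka$ with limit $1$ is therefore open. It contains all small $\ka$, since $H-y_\ka\le C\ka\int_{-\infty}^sH$ while $y_\ka<m$. The set with limit $0$ is also open, since $y_\ka$ cannot cross $m/2$ upwards when $H'<\ka F'(m/2)$. For the same reason it contains all large $\ka$. Hence some $\ka_*$ has limit $m$.

For $z$ as in the statement, $d=y_\ka-z$ satisfies
\[
d'=-\ka\Theta d+(K-\ka)F'(z),\qquad \Theta=\int_0^1F''(z+\theta d)\,d\theta ,
\]
with $d(-\infty)=0$ and $\Theta(-\infty)=\alpha^2$. If $\ka<\inf K$, variation of constants gives $d>0$, so the limit of $y_\ka$ is not $0$. If it were $m$, then $\Theta$ would eventually be negative and $d$ would increase, contradicting $d\to0$. Thus $y_\ka\to1$. In the same way, $\ka>\sup K$ implies $d<0$ and $y_\ka\to0$. Taking $z=y_*$ proves the first assertion, and the bounds then follow.
\end{proof}

Multiplying (\ref{ode}) by $y_*'$ and integrating, we find
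\begin{equation}\label{half}
\ka_*F(m)=\frac M4-\int_{\mathbb R}\bigl(y_*'-\tfrac12H'\bigr)^2ds\le\frac M4 .
\end{equation}

\section{Comparing the Models}

We now use the variables (\ref{scale}) and regard $\ka$ and $\mu$ as independent. A tilde denotes division by $P$, as in $\tilde R=R/P$ and $\tilde b=b/P$. The condition $Q<\ep h$ of Lemma \ref{trap} becomes
\begin{equation}\label{crit}
\frac{\tilde R}{2\ka}+F(y)<h .
\end{equation}
Fix $\bar\ka\ge4M/F(m)$. By (\ref{half}), $\ka_*<\bar\ka$. Constants may depend on $F$ and $\bar\ka$.

\medskip
\textbf{The incoming kink}. Put $w=u-k$ and $N=F'(k+w)-F'(k)$. Let $\omega(s)=e^{\alpha s}$ for $s\le0$ and $\omega(s)=(1+s)^4$ for $s\ge0$.

\begin{lemma}\label{inc}
There is $\mu_0>0$ such that exactly one incoming kink exists for $0<\ka\le\bar\ka$, $0<\mu\le\mu_0$. It satisfies
\begin{gather}
\|w(s)\|_\infty\le Ce^{\alpha s}\ \ (s\le0),\qquad \|w(s)\|_\infty\le C(1+s)^{1/2}\ \ (s\ge0),\label{wb}\\
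y'=H'-\ka F'(y)+g,\qquad |g|+|\tilde a|+|\tilde b-2H'|\le C\mu\,\omega,\label{yg}\\
\tilde R(s)\le Ce^{-2\beta s}+C\mu+2\mu\int_0^sF(y)\,d\tau\qquad(s\ge0).\label{Rb}
\end{gather}
\end{lemma}

\begin{proof}
Letting the initial time in Duhamel's formula tend to $-\infty$ gives
\begin{equation}\label{duh}
w=-\ka\int_{-\infty}^{s-|\xi|}F'(y)\,d\tau+Z,\qquad Z(s,\xi)=-\frac\mu2\iint_{|\xi-\xi_1|<s-\tau}N(\tau,\xi_1)\,d\xi_1d\tau .
\end{equation}
Put $g=\partial_sZ(s,0)$. Then, for $p=2,\infty$,
\begin{equation}\label{Zg}
\|Z(s)\|_p\le\int_{-\infty}^s(s-\tau)\|\mu N(\tau)\|_p\,d\tau,\qquad |g(s)|\le\int_{-\infty}^s\|\mu N(\tau)\|_\infty\,d\tau .
\end{equation}
Together with $y=H+w(\cdot,0)$, equation (\ref{duh}) is equivalent to the system
\begin{align}
y(s)&=\int_{-\infty}^se^{-\ka\alpha^2(s-\tau)}\bigl[H'-\ka\bigl(F'(y)-\alpha^2y\bigr)+g\bigr]d\tau,\notag\\
w(s,\xi)&=(y-H)(s-|\xi|)-Z(s-|\xi|,0)+Z(s,\xi).\label{wrep}
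\end{align}
Consider continuous pairs $(y,w)$ on $s\le-S_0$, with norms $[y]=\sup e^{-\alpha s}|y|$ and $[w]=\sup e^{-\alpha s}\|w\|_{L^2\cap L^\infty}$. Work on a ball of radius $r$, with $re^{-\alpha S_0}\le1$. The differences of the two right sides are bounded respectively by
\[
Cre^{-\alpha S_0}[\Delta y]+C\mu[\Delta w]\qquad\text{and}\qquad C_1[\Delta y]+C\mu[\Delta w],
\]
where $C$ and $C_1\ge1$ are independent of $r$, $\ka$ and $\mu$. The image of $(0,0)$ is uniformly bounded. In the norm $2C_1[y]+[w]$ the map is therefore a contraction of the ball, if $\mu$ is small, $r$ is large and $S_0$ is large depending on $r$. As $r$ may be taken arbitrarily large, this gives uniqueness as well as existence. Differentiating (\ref{duh}) gives $\|w_s\|_2+\|w_\xi\|_2\le Ce^{\alpha s}$, so the fixed point is an incoming kink.

It continues globally, and $\tilde E=M/v$ bounds $\|w_s\|_2$ and $\|w_\xi\|_2$ uniformly. So $\|w\|_2$ grows at most linearly, and $\|w\|_\infty^2\le\|w\|_2\|w_\xi\|_2$ proves (\ref{wb}). From (\ref{duh}),
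\begin{align*}
\tilde a&=(1-1/v)H'-\mu\int_{-\infty}^sN(\tau,\tau-s)\,d\tau,\\
\tilde b&=(1+1/v)H'-\mu\int_{-\infty}^sN(\tau,s-\tau)\,d\tau .
\end{align*}
Since $|N|\le C|w|(1+|w|)^4$, we obtain (\ref{yg}). The product $H'\omega$ is integrable, so
\begin{equation}\label{bint}
\frac14\int_{-\infty}^s\tilde b^2\,d\tau\ge M-Ce^{-2\beta s}-C\mu .
\end{equation}
Finally, $\tilde R(-\infty)=(1+1/v)M=2M+O(\mu)$, and (\ref{Rdot}) reads $\tilde R'=-\frac12(\tilde a^2+\tilde b^2)+2\mu F(y)$. Now (\ref{Rb}) follows from (\ref{bint}).
\end{proof}

For $\mu=0$ the same construction gives the limiting model, with $y=y_\ka$ and $Z=g=0$. Formulas (\ref{wb}) and (\ref{wrep}) remain valid.

We next compare two pairs $(\ka_i,\mu_i)\in(0,\bar\ka]\times[0,\mu_0]$. Write
\[
d=y_1-y_2,\qquad \Delta\ka=\ka_2-\ka_1,\qquad\Delta\mu=|\mu_1-\mu_2|,\qquad\hat\mu=\max(\mu_1,\mu_2).
\]
Then
\begin{equation}\label{deq}
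d'=-\ka_1\Theta d+\Delta\ka\,F'(y_2)+g_1-g_2,\qquad\Theta=\int_0^1F''(y_2+\theta d)\,d\theta .
\end{equation}
Fix $\lambda\in(0,\alpha)$ and put $|f|_T=\sup_{s\le T}e^{-\lambda s}|f(s)|$.

\begin{lemma}\label{diff}
For small $\hat\mu$ and every $T$,
\begin{equation}\label{dg}
|g_1-g_2|_T\le C\bigl(\hat\mu^{1/2}|d|_T+\Delta\mu\bigr).
\end{equation}
Here $C$ and the required smallness depend on $\lambda$ but not on $T$. For each $S$, if $\hat\mu$ is small depending on $S$, then
\begin{equation}\label{dS}
|d|_S\le C_S\bigl(|\Delta\ka|+\Delta\mu\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\mu_1\le\mu_2$. Regarding $N$ as a function of $(k,w)$, write
\begin{align*}
\mu_1N_1-\mu_2N_2={}&\mu_1\bigl[N(k_1,w_1)-N(k_1,w_2)\bigr]\\
&+\mu_1\bigl[N(k_1,w_2)-N(k_2,w_2)\bigr]-\Delta\mu\,N_2 .
\end{align*}
Let $D(s)=\|w_1-w_2\|_\infty$ and $B(s)=\|\mu_1N_1-\mu_2N_2\|_\infty$. If $\mu_1=0$ the first term vanishes. Otherwise both unscaled energies are at most $C\mu_1^{-1/2}$, and by (\ref{Lip}) the first term is at most $C\mu_1^{1/2}D$. For the other terms use
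\[
|k_1-k_2|\le C(1+|s|)\Delta\mu,\qquad |\partial_kN|+|N|\le C|w|(1+|w|)^4
\]
and (\ref{wb}). They are at most $C\Delta\mu\,e^{\lambda s}$. Hence
\[
|B|_T\le C\hat\mu^{1/2}|D|_T+C\Delta\mu .
\]
On the other hand, (\ref{Zg}) and (\ref{wrep}), applied to differences, give
\[
|D|_T\le|d|_T+2\lambda^{-2}|B|_T,\qquad |g_1-g_2|_T\le\lambda^{-1}|B|_T .
\]
All these norms are finite by (\ref{wb}), and (\ref{dg}) follows for small $\hat\mu$.

Solving (\ref{deq}) gives
\begin{equation}\label{drep}
d(s)=\int_{-\infty}^s\exp\Bigl(-\ka_1\int_\tau^s\Theta\Bigr)\bigl[\Delta\ka\,F'(y_2)+g_1-g_2\bigr]d\tau .
\end{equation}
By (\ref{wb}), $\Theta$ is positive on a fixed half-line near $-\infty$ and uniformly bounded for $s\le S$. So the exponential is at most $C_S$ for $\tau\le s\le S$. Thus $|d|_S\le C_S(|\Delta\ka|+\hat\mu^{1/2}|d|_S+\Delta\mu)$, which proves (\ref{dS}).
\end{proof}

\textbf{Fast kinks}. Let $\ka\to0$ with $\ep$ bounded away from zero, so that $\mu\le C\ka^2$. Put $s_\ka=\beta^{-1}\log(1/\ka)$. By Lemma \ref{inc},
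\[
|y'-H'|+|y'-\tfrac12\tilde b|\le C\ka\,\omega .
\]
In particular $|y-H|\le C\ka(1+s_\ka)^5$ up to time $s_\ka$. The energy on the right obeys
\[
\tilde E_+'=-y'(\tilde b-y')=-\tfrac14\tilde b^2+(y'-\tfrac12\tilde b)^2,\qquad \tilde E_+(-\infty)=M/v .
\]
Using (\ref{Rb}) and (\ref{bint}), we get, uniformly for such $\ep$,
\begin{equation}\label{fast}
y(s_\ka)\to1,\qquad \tilde R(s_\ka)+\tilde E_+(s_\ka)\le C\ka^2(1+s_\ka)^9=o(\ka).
\end{equation}

\begin{theorem}\label{T1}
For every $\ep>0$ there is $v_1(\ep)<1$ such that the incoming kink is transmitted whenever $v>v_1(\ep)$.
\end{theorem}

\begin{proof}
At fixed $\ep$ we have $P=\ep/(2\ka)$. So (\ref{fast}) gives $R+E_+\to0$ at time $s_\ka$ as $v\to1$. Since $\int_0^\infty W(u)|u_x|\,dx\le E_+$, it follows that $\sup_{x>0}|u-1|\to0$, and then $X^2\le CE_+\to0$. Lemma \ref{oneside} applies.
\end{proof}

\textbf{Strong barrier}. We can now locate the critical velocity.

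\begin{theorem}\label{T2}
There are $\ep_0,c_0,C>0$, depending only on $F$, such that for each $\ep\ge\ep_0$ there is a number $\gamma_c$ with
\[
\Bigl|\gamma_c-\frac{\ep}{2\ka_*}\Bigr|\le\frac C\ep
\]
and with the following properties. Every incoming kink with $\gamma>\gamma_c$ is transmitted. Every incoming kink with $\gamma<\gamma_c-e^{-c_0\ep^2}$ is reflected.
\end{theorem}

\begin{proof}
\emph{Step 1: low energies.} If $\gamma<\ep F(m)/(4M)$, then $Q\le2\gamma M<\ep F(m)/2$. Apply Lemma \ref{trap} with $h=F(m)/2$ at a very negative time. The kink is reflected. No construction of the solution is needed in this range.

For all other $\gamma$, and large $\ep$, we have $v\ge1/2$. Hence $\ka\le\bar\ka$ and
\[
\mu\le\bar\mu:=4\bar\ka^2/\ep^2 ,
\]
so the incoming kink exists and is unique by Lemma \ref{inc}.

\emph{Step 2: away from the threshold.} By (\ref{fast}), (\ref{crit}) and Lemma \ref{trap}, there is $\ka_0>0$ such that all $\ka\le\ka_0$ give transmission for all large $\ep$.

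Now take $\ka_1\in[\ka_0,\bar\ka]$ with $\ka_1\ne\ka_*$, and let $j=y_{\ka_1}(\infty)$. Choose $s$ so large that $|y_{\ka_1}(s)-j|$ and $e^{-2\beta s}/\ka_1$ are small. By (\ref{dS}) and (\ref{Rb}), all $(\ka,\mu)$ near $(\ka_1,0)$ satisfy $y(s)\in J_j(h)$ and (\ref{crit}), with $h=F(m)/2$. By compactness, for each $r>0$ and all sufficiently large $\ep$, the kink is transmitted if $\ka\le\ka_*-r$ and reflected if $\ka_*+r\le\ka\le\bar\ka$.

\emph{Step 3: leaving the top of the barrier.} Choose $I=[m-\rho,m+\rho]\subset(0,1)$ on which $F''<0$. Choose $\lambda\in(0,\alpha)$ so that $-\ka F''\ge2\lambda$ on $I$ for $\ka\ge\ka_*/2$. Define the positive numbers
\[
\nu=\tfrac13\bigl(F(m)-\max\nolimits_\pm F(m\pm\rho)\bigr),\qquad A=\frac2\lambda\max_I|F'| .
\]
Fix $S>0$ so large that $|y_*-m|<\rho/2$ on $[S,\infty)$, that the first term of (\ref{Rb}) is at most $\ka_*\nu/2$ there, and that
\begin{equation}\label{gain}
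\int_{-\infty}^S\exp\Bigl(-\ka_*\int_\tau^SF''(y_*)\Bigr)F'(y_*(\tau))\,d\tau>3A .
\end{equation}
The last requirement can be met because the integrand is positive and, for each $\tau$, tends to infinity with $S$.

From now on $|\ka-\ka_*|\le r$ and $\mu\le\bar\mu$, where $r<\ka_*/2$ is small and $\ep$ is large. By (\ref{dS}), $y(S)$ is in the interior of $I$. Put
\[
T=S+\frac{\ka_*\nu}{4F(m)\bar\mu},
\]
so that $T-S$ is a fixed multiple of $\ep^2$. Suppose that, after $S$, the coordinate $y$ first meets $\partial I$ at a time $s_1\le T$. By (\ref{Rb}),
\[
\tilde R(s_1)\le\ka_*\nu+C_S\bar\mu<4\ka\nu .
\]
Since $F(y(s_1))\le F(m)-3\nu$, condition (\ref{crit}) holds with $h=F(m)-\nu$. By Lemma \ref{trap}, the kink is transmitted if $y(s_1)=m+\rho$ and reflected if $y(s_1)=m-\rho$.

\emph{Step 4: separation of solutions.} We claim that there is $\theta_0>0$ with the following property, for small $r$ and large $\ep$. If two such pairs satisfy $\Delta\ka>0$ and $\Delta\mu\le\theta_0\Delta\ka$, then
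\begin{equation}\label{sep}
y_1(s)-y_2(s)\ge A\,\Delta\ka\,e^{\lambda(s-S)}
\end{equation}
for $s\ge S$, as long as both $y_i$ have remained in $I$.

Consider (\ref{drep}) at $s=S$. By (\ref{wb}), (\ref{dS}) and dominated convergence, the coefficient of $\Delta\ka$ tends to the integral (\ref{gain}) as $r,\bar\mu\to0$. So it exceeds $2A$. By Lemma \ref{diff}, the term with $g_1-g_2$ has modulus at most $C_S(\bar\mu^{1/2}+\theta_0)\Delta\ka$. Therefore $d(S)\ge A\Delta\ka$ if $\bar\mu$ and $\theta_0$ are small.

Let $\psi=e^{-\lambda s}d$. Suppose that $s_0\ge S$ is the first time at which $\psi'\le0$, and that both $y_i$ are in $I$ on $[S,s_0]$. Then $\psi$ is nondecreasing on this interval. Hence $d(s_0)\ge A\Delta\ka$, which gives $\Delta\ka|F'(y_2)|\le\lambda d/2$ at $s_0$. Together with (\ref{dS}), the monotonicity also gives
\[
|d|_{s_0}\le C_S\psi(s_0),\qquad \Delta\mu\le C_S\theta_0\psi(s_0).
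\]
Now (\ref{deq}) and (\ref{dg}) yield
\[
\psi'(s_0)\ge\Bigl(\frac\lambda2-C_S(\bar\mu^{1/2}+\theta_0)\Bigr)\psi(s_0)>0 ,
\]
a contradiction. So $\psi$ increases, and (\ref{sep}) is proved.

\emph{Step 5: the threshold.} Let $\ell_\ep=(2\rho/A)e^{-\lambda(T-S)}$, and take two pairs as in Step 4 with $\Delta\ka>\ell_\ep$. By (\ref{sep}), one of the $y_i$ meets $\partial I$ before time $T$. At the first such time both lie in $I$ and $y_1>y_2$. Hence
\begin{equation}\label{alt}
y_1\text{ exits at }m+\rho\qquad\text{or}\qquad y_2\text{ exits at }m-\rho .
\end{equation}

First compare $(\ka,4\ka^2/\ep^2)$ with $(\ka_*,0)$. This is allowed when $\bar\mu/\theta_0\le|\ka-\ka_*|\le r$, since $\bar\mu/\theta_0>\ell_\ep$ for large $\ep$. The solution $y_*$ never exits. By (\ref{alt}) and Step 3, such a $\ka$ gives transmission if $\ka<\ka_*$ and reflection if $\ka>\ka_*$. Consequently
\[
\ka_c=\inf\{\ka\in[\ka_*-r,\ka_*+r]:\ \text{the kink is not transmitted}\}
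\]
satisfies $|\ka_c-\ka_*|\le\bar\mu/\theta_0=O(\ep^{-2})$.

Next, any two pairs on the curve $\mu=4\ka^2/\ep^2$ satisfy $\Delta\mu\le8\bar\ka\ep^{-2}|\Delta\ka|\le\theta_0|\Delta\ka|$. If $\ka_c+\ell_\ep<\ka_2\le\ka_*+r$, choose a nontransmitted $\ka_1$ with $\ka_c\le\ka_1<\ka_2-\ell_\ep$. By Step 3 the first alternative of (\ref{alt}) is excluded, so $\ka_2$ gives reflection.

Together with Steps 1 and 2, this proves transmission for all $\ka<\ka_c$ and reflection for all $\ka>\ka_c+\ell_\ep$. Since $\gamma=(1+\ep^2/4\ka^2)^{1/2}$ and $\ell_\ep$ is exponentially small in $\ep^2$, the theorem follows.
\end{proof}

\textbf{Division of the energy}. The charge ends up on one side, but the energy does not.

\begin{corollary}
Fix $\ka\ne\ka_*$. For large $\ep$ the limit $E_-(\infty)$ exists, and
\[
\lim_{\ep\to\infty}\frac{E_-(\infty)}{E}=\frac1M\int_{\mathbb R}y_\ka'^2\,ds\in(0,1).
\]
\end{corollary}

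\begin{proof}
Take $\bar\ka\ge\ka$. We have $\dot E_-=\dot y(\dot y-a)=-\frac12\dot y\,(\ep F'(y)+a-b)$. By (\ref{yg}) and (\ref{dS}), $\tilde E_-(s)\to\int_{-\infty}^sy_\ka'^2$ for each fixed $s$, while $\tilde E\to M$. If $s$ and then $\ep$ are large, Step 2 shows that (\ref{diss}) holds from time $s$ on. It gives $|\dot E_-|\le-\dot Q$. So the later variation of $\tilde E_-$ is at most $\tilde Q(s)$. By (\ref{Rb}), the upper limit of $\tilde Q(s)$ as $\ep\to\infty$ is at most $Ce^{-2\beta s}+2\ka F(y_\ka(s))$. Let $s\to\infty$. The limit lies in $(0,1)$ because (\ref{ode}) gives $M=\int y_\ka'^2+\ka^2\int F'(y_\ka)^2$.
\end{proof}

\section{Field Results vs.\ Collective-Coordinate Predictions}

\textbf{The energy criterion}. The Bogomolny inequality gives $E\ge M+\ep F(y)$. Hence $y$ can reach $m$ only if
\[
\gamma\ge\gamma_E=1+\ep F(m)/M .
\]
For the NKG model $\gamma_E=1+8\ep/27$, which means $v^2\approx16\ep/27$ for small $\ep$. The argument of \cite{SJ} gives this value, rather than $\ep/2$, if the effective potential found there is evaluated at its maximum instead of at the origin. Thus $\gamma_E$ is the relativistic form of the collective-coordinate threshold. By Theorem \ref{T2} and (\ref{half}),
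\[
\lim_{\ep\to\infty}\frac{\gamma_c}{\gamma_E}=\frac{M}{2\ka_*F(m)}\ge2
\]
for every admissible $F$.

Equality holds for the sine-Gordon potential $F=\sin^2(\pi u)/(2\pi^2)$. There $F'(H/2)=H'/2$, so $y_*=H/2$ and $\ka_*=1$. For $\phi_{tt}-\phi_{xx}+(1+\ep\delta(x))\sin\phi=0$ we obtain
\[
\gamma_c=\frac\ep2+O(\ep^{-1}),\qquad v_c=1-\frac2{\ep^2}+O(\ep^{-4}).
\]

For the NKG model we bound $\ka_*$ by Lemma \ref{thr}, with $K=(H'-z')/F'(z)$. The decimals below are rounded values of the explicit algebraic numbers obtained by multiplying out the products shown.

\medskip
\textbf{NKG kink from the right}. Define $r(s)\in(0,1)$ by $H=G(r)$, where $G=r(20-r^2)/19$. Take $z=r/\sqrt3$ and put $p=r^2$. Using $H'=G(1-G^2)$, we get
\[
K=\Bigl(1-\frac1{\sqrt3\,G_r}\Bigr)\frac{G(1-G^2)}{z(1-z^2)(1-3z^2)}=\frac{20\sqrt3-19}{19}\,\frac{\mathcal N}{\mathcal D},
\]
where
\begin{align*}
\mathcal N&=\Bigl(1-\frac{3\sqrt3\,p}{20\sqrt3-19}\Bigr)\Bigl(1-\frac p{20}\Bigr)\Bigl(1-\frac{39p-p^2}{361}\Bigr)\\
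&=1-0.490246p+0.060672p^2-0.002853p^3+0.000046p^4,\\
\mathcal D&=\Bigl(1-\frac{3p}{20}\Bigr)\Bigl(1-\frac p3\Bigr)=1-0.483333p+0.05p^2 .
\end{align*}
On $[0,1]$ we have $p^3\le p^2$, and so
\[
10^3(\mathcal N-0.998\,\mathcal D)\ge2-7.88p+7.91p^2>0 ,
\]
the discriminant being negative. The polynomial $10^3(\mathcal N-1.002\,\mathcal D)$ is convex on $[0,1]$, with endpoint values $-2$ and $-0.18\ldots$, so it is negative. Thus $|\mathcal N/\mathcal D-1|<0.002$. The prefactor in $K$ is $0.823211\ldots$, and therefore
\begin{equation}\label{kR}
0.8215<\ka_*(F_R)<0.8249 .
\end{equation}

\textbf{NKG kink from the left}. Now $F=F_L$. Let $b_0=1/(5\sqrt3)$, and define $r(s)$ by $1-H=G(r)$, where $G=r(1-b_0+b_0r)$. Take $z=1-Y$ with $Y=(1+(\sqrt3-1)r)/\sqrt3$. Then
\[
K=\Bigl(1-\frac{Y_r}{G_r}\Bigr)\frac{G(1-G^2)}{Y(1-Y^2)(3Y^2-1)}=\frac{3(\sqrt3+1)}{10}\,\frac{\mathcal N}{\mathcal D},
\]
where this time
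\begin{align*}
\mathcal N&=\Bigl(1+\frac r2\Bigr)\Bigl(1+\frac{b_0r}{1-b_0}\Bigr)(1+b_0r)(1+G)\\
&=1+1.630544r+0.913423r^2+0.215816r^3+0.022611r^4+0.000870r^5,\\
\mathcal D&=\Bigl(1+\frac{2b_0r}{1-b_0}\Bigr)\bigl(1+(\sqrt3-1)r\bigr)\bigl(1+(2-\sqrt3)r\bigr)\Bigl(1+\frac{\sqrt3-1}2r\Bigr)\\
&=1+1.627113r+0.918831r^2+0.218575r^3+0.018745r^4 .
\end{align*}
Both equal $3(1+b_0)/(1-b_0)$ at $r=1$, and
\[
10^3(\mathcal N-\mathcal D)=r(1-r)\,(3.43-1.98r-4.74r^2-0.87r^3).
\]
The cubic factor is decreasing and has modulus below $4.2$ on $[0,1]$. As $\mathcal D\ge1$, we get $|\mathcal N/\mathcal D-1|<0.0011$. The prefactor is $0.819615\ldots$, and therefore
\begin{equation}\label{kL}
0.8187<\ka_*(F_L)<0.8206 .
\end{equation}

The intervals (\ref{kR}) and (\ref{kL}) are disjoint. Inserting them in Theorem \ref{T2}, with $c=1/(2\ka_*)$, proves the result announced in the introduction.

\begin{theorem}\label{T3}
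For the NKG equation (\ref{nkg}) the two critical Lorentz factors satisfy (\ref{main}) and (\ref{consts}). In particular, for every sufficiently large $\ep$, a kink with $\gamma=0.609\,\ep$ is transmitted if it arrives from the right and reflected if it arrives from the left.
\end{theorem}

The barrier is symmetric, and the two kinks have the same energy. The different outcomes come from the asymmetry of the $\phi^6$ kink, and no criterion based on the energy alone can predict them.

\section{Conclusions and Remarks}

The critical velocity of an NKG kink at a strong delta function barrier has been derived from the field equation, with control of the outcome for all later times. No barrier of finite strength stops all kinks. A strong barrier is crossed at a Lorentz factor proportional to $\ep$, more than twice the energy threshold, and in a narrow range of speeds it lets the kink through in one direction only. The useful coordinate in this regime is the value of the field at the barrier. It obeys a dissipative first-order equation, because the outgoing waves carry energy away.

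Some questions remain. Reflection and transmission refer here to the topological charge and to the vacuum left at the barrier; we have not resolved the outgoing waves into kinks and radiation. We have not shown that the window of width $e^{-c_0\ep^2}$ reduces to a single point, since our bound on $R$ ceases to be small when $y$ stays near $m$ for a scaled time of order $\ep^2$. The constant $\ep_0$ has not been computed, and for moderate $\ep$ we have only the energy bound and Theorem \ref{T1}. Potential wells need a different argument, because $Q$ need not be positive when $\ep<0$.

\end{document}
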